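\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\DT}{DT}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Moment formulas for DT-operators]{Moment formulas for arbitrary words and\\ holomorphic functions in DT-operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a DT-operator, for instance the quasi-nilpotent DT-operator $T$. For arbitrary holomorphic $f$ and $g$ we determine the moments of $f(Z)g(Z^*)$, and hence the distribution of $|f(Z)|$, by a factorization of Wiener--Hopf type in two variables. The formulas of Aagaard and Haagerup for $T-\lambda 1$ and of \'Sniady for $T^k$ are the simplest cases. For a circular operator $Y$ which is $*$-free from $T$, we show that $T+\sqrt\epsilon Y$ is similar to a multiple of a circular operator when $\epsilon>0$. We also write every $*$-moment of $T$ and of $T+\sqrt\epsilon Y$ as a positive sum of multinomial terms.
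\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a compactly supported probability measure on $\C$. Following Dykema and Haagerup \cite{DT}, an element $Z$ of a tracial $W^*$-probability space $(M,\tau)$ is called a $\DT(\mu,1)$-operator if its $*$-moments are the limits for $n\to\infty$ of those of the random matrices
\begin{equation}\label{eq:matrix}
Z^{(n)}=\begin{pmatrix}
d_1&t_{1,2}&\cdots&t_{1,n}\\
0&d_2&\ddots&\vdots\\
\vdots&\ddots&\ddots&t_{n-1,n}\\
0&\cdots&0&d_n
\end{pmatrix}.
\end{equation}
Here the entries are independent, the $d_i$ have distribution $\mu$, and the $t_{i,j}$ are centred complex Gaussians of variance $1/n$. Every DT-operator is a positive multiple of an operator of this kind. The class contains the circular and the elliptic operators, and $\mu=\delta_0$ gives the quasi-nilpotent DT-operator $T$.

Aagaard and Haagerup \cite{AH} computed the moments of $f(T)^*f(T)$ for two types of polynomials. For $f(z)=z-\lambda$ they found
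\begin{equation}\label{eq:AH}
\tau\bigl(((T-\lambda 1)^*(T-\lambda 1))^n\bigr)=\sum_{j=0}^n\frac{n^j}{(j+1)!}\binom nj|\lambda|^{2n-2j}.
\end{equation}
For $f(z)=z^k$ they gave a second proof of
\begin{equation}\label{eq:Sn}
\tau\bigl(((T^*)^kT^k)^n\bigr)=\frac{n^{nk}}{(nk+1)!},
\end{equation}
which had been conjectured in \cite{DT} and proved by \'Sniady \cite{Sn1}.

In section 3 we remove the restrictions on $f$ and on $\mu$. Let $f$ and $g$ be holomorphic near the spectra of $Z$ and $Z^*$, and put
\begin{equation}\label{eq:H}
H(x,y)=\exp\int\frac{\dd\mu(z)}{(x-z)(y-\bar z)}.
\end{equation}
We consider the factorization problem
\begin{equation}\label{eq:fact}
\Phi^{+-}\Phi^{-+}-\Phi^{++}\Phi^{--}=t\,f(x)g(y)H(x,y).
\end{equation}
The four unknowns are power series in $t$ with constant term $1$. The two signs say, for $x$ and for $y$, whether the other coefficients are holomorphic near the spectrum ($+$), or holomorphic off the spectrum and zero at infinity ($-$). The solution is unique and is given by a quadratic recursion. Our main result, Theorem \ref{thm:main}, states that the coefficient of $(xy)^{-1}$ in $\Phi^{--}$ is
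\[
-\sum_{n\ge1}t^n\,\tau\bigl((f(Z)g(Z^*))^n\bigr).
\]
When the right hand side of \eqref{eq:fact} depends only on $xy$, the problem is an ordinary Wiener--Hopf factorization. This leads to
\begin{equation}\label{eq:radial}
\tau\bigl(((Z^*)^kZ^k)^n\bigr)=\frac1{2\pi \mathrm i\,n}\oint u^{nk}\exp\Bigl(n\int\frac{\dd\mu(z)}{u-|z|^2}\Bigr)\dd u
\end{equation}
(over a large circle) for all rotation invariant $\mu$, and for arbitrary $\mu$ if $k=1$. Both \eqref{eq:AH} and \eqref{eq:Sn} are special cases of \eqref{eq:radial}. For rotation invariant $\mu$ we also obtain the exact norm of the Riesz idempotent belonging to a disc centred at $0$, that is, the angle between its range and kernel. Angles of this kind were estimated in \cite{DKU}.

The closest earlier work on general moments is the following. Dykema and Yan \cite{DY} proved that suitable generating functions for the $*$-moments of $T$ are rational. For the two-matrix model, Eynard and Orantin \cite{EO} used loop equations to express the trace of $2n$ alternating resolvents by two-point functions, with recursively defined rational coefficients in $2n$ variables. Crawford and Rosenthal \cite{CR} found the same structure for Ginibre matrices in triangular form. Thus the principle that $H$ determines all moments is not new, and our lemma \ref{lem:comm} is a loop equation in the spirit of \cite{EO}. The new point is that the computation closes up in two variables and can be summed over $n$ to give \eqref{eq:fact}. The two-matrix analogue of the case $f(z)=g(z)=z$ is studied in \cite{BCE}.

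Section 4 concerns $Z+\sqrt\epsilon Y$, where $Y$ is circular and $*$-free from $Z$. By \cite{AH}, the Brown measure of $T+\sqrt\epsilon Y$ is uniform on a disc of radius $\log(1+\epsilon^{-1})^{-1/2}$, and this disc is the spectrum. Belinschi, Yin and Zhong \cite{BYZ} extended the computation of the Brown measure to a class of additive deformations. We prove that $T+\sqrt\epsilon Y$ is in fact \emph{similar} to a multiple of a circular operator, and that $Z+\sqrt\epsilon Y$ is similar to a normal operator plus such a multiple. The device of conjugating a variance profile to a doubly stochastic one is known for random matrices \cite{CHNR}.

In sections 5 and 6 we treat arbitrary words in $T$ and $T^*$. The general formula of \cite{DT} requires a count of the linear extensions of a tree for every non-crossing pairing. \'Sniady \cite{Sn1,Sn2} obtained sums of multinomial coefficients for the symmetric words whose exponents increase from the middle outwards. Theorem \ref{thm:tree} shows that for \emph{every} word, the count can be replaced by a single multinomial coefficient for each pairing. The theorem also covers $T+\sqrt\epsilon Y$ and all rotation invariant DT-operators. Its starting point is an observation from \cite{Sn1}.

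For general $f$, our description of the moments is exact but recursive, and we do not claim an elementary closed form. We have no analogue of \eqref{eq:fact} for $T+\sqrt\epsilon Y$.

\section{Preliminaries}

Let $w=e_1\cdots e_m$ be a word in the letters $+$ and $-$. For an operator $S$ we put $S^+=S^*$, $S^-=S$ and $w(S)=S^{e_1}\cdots S^{e_m}$. The \emph{gaps} of $w$ are the positions $0,\dots,m$ before, between and after the letters. The \emph{height} of gap $i$ is the number of $+$ minus the number of $-$ among $e_1,\dots,e_i$. If gap $m$ has height $0$, we call $w$ \emph{balanced}, identify the gaps $0$ and $m$, and put $|w|=m/2$. A \emph{Dyck word} is a balanced word without negative heights.

A \emph{pairing} of $w$ is a non-crossing pair partition $\pi$ of the letters in which each pair consists of a $+$ and a $-$. For each pair $\{i<j\}$ identify gap $i-1$ with gap $j$, and gap $i$ with gap $j-1$. The result is a tree $\cT_\pi$ with $|w|+1$ vertices and one edge for each pair \cite[Sect.~2]{DT}. Let $[i]$ be the vertex containing gap $i$. The heights of the endpoints of an edge differ by one, and we write $u\to v$ if $v$ is the higher one.

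Let $\cB=L^\infty(\Lambda,\nu)\subset M$, and let $E$ be the trace-preserving conditional expectation onto $\cB$. We call $S$ \emph{$\cB$-Gaussian with kernel $k$} if the only non-zero $\cB$-valued cumulants of $(S,S^*)$ are
\[
E(SbS^*)(\xi)=\int k(\xi,\xi')b(\xi')\dd\nu(\xi'),\quad
E(S^*bS)(\xi')=\int k(\xi,\xi')b(\xi)\dd\nu(\xi).
\]
By Speicher's moment-cumulant formula \cite{Sp}, the expectation of a monomial is the sum over all pairings of the nested evaluations of these two maps. In particular, for $b_i\in\cB$,
\begin{equation}\label{eq:wick}
\tau(b_0S^{e_1}\cdots b_{m-1}S^{e_m})=\sum_\pi\int\prod_{i=0}^{m-1}b_i(\xi_{[i]})\prod_{u\to v}k(\xi_v,\xi_u)\prod_v\dd\nu(\xi_v).
\end{equation}

Let $\cD=L^\infty([0,1])$ and $D_0(s)=s$. Let $X$ be semicircular and $Y$ circular, both of variance $1$, with $\cD$, $X$, $Y$ $*$-free. Then $T$ is realized as the upper triangular part of $X$ with respect to $D_0$. It is a norm limit of sums of operators $pXq$, where $p,q$ are spectral projections of $D_0$ \cite[Sect.~4]{DT}. By \cite[Appendix]{DH}, $T$ is $\cD$-Gaussian with kernel $1_{s<s'}$. In other words $E(TbT^*)=Lb$ and $E(T^*bT)=L^*b$, where
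\[
(Lb)(s)=\int_s^1b(s')\dd s',\qquad (L^*b)(s)=\int_0^sb(s')\dd s'.
\]
The operator $T+\sqrt\epsilon Y$ is $\cD$-Gaussian with kernel $1_{s<s'}+\epsilon$.

We use two further facts from \cite[Sect.~4 and 5]{DT}. If $D\in\cD$ has distribution $\mu$, then $Z=D+T$ is a $\DT(\mu,1)$-operator. The spectrum of $Z$ is $K=\operatorname{supp}\mu$.

The following lemma is proved in appendix \ref{app}. A sum over $w=aZb$ means a sum over all occurrences of the letter $Z$ in $w$.

\begin{lemma}\label{lem:comm}
Let $Z$ be a $\DT(\mu,1)$-operator, $w$ a word in $Z$ and $Z^*$, and $p$ a polynomial. Then
\[
\tau\bigl([w,p(Z)]\,Z^*\bigr)=\sum_{w=aZb}\bigl(\tau(a)\,\tau(b\,p(Z))-\tau(p(Z)\,a)\,\tau(b)\bigr).
\]
The same holds with $Z$ and $Z^*$ interchanged.
\end{lemma}

\section{Moments of $f(Z)g(Z^*)$}

Let $Z=D+T$ be as above, and put $K^*=\{\bar z\mid z\in K\}$. For $x\notin K$, $y\notin K^*$ and $a\in M$ put
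\begin{gather*}
U=(x1-Z)^{-1},\qquad V=(y1-Z^*)^{-1},\\
\av a=\tau(UaV),\qquad \av a'=\tau(VaU).
\end{gather*}
Fix open sets $\Omega_1\supset K$ and $\Omega_2\supset K^*$. Let $f_i$ be holomorphic on $\Omega_1$ and $g_i$ on $\Omega_2$, and put $A_i=f_i(Z)$, $B_i=g_i(Z^*)$.

\begin{lemma}\label{lem:three}
For $x\notin K$ and $y\notin K^*$ the following hold.
\begin{enumerate}[(a)]
\item $1+\av 1=H(x,y)$, where $H$ is given by \eqref{eq:H}.
\item If $a$ is a product of $A_i$'s and $B_i$'s, and $\tilde a$ is the product in reverse order, then $\av a'=\av{\tilde a}$.
\item Let $w=B_1A_1\cdots B_mA_m$, and write $w=a_iA_ib_i$. Then
\[
\av w'-\av w=\sum_{i=1}^m\bigl(\av{a_i}'\av{A_ib_i}-\av{a_iA_i}'\av{b_i}\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Assume first that all $f_i,g_i$ are monomials and that $|x|,|y|$ are large.

(a) Put $p=(x-D)^{-1}$ and $q=(y-D^*)^{-1}$. Then
\[
VU=\sum_{i,j\ge0}q(T^*q)^i(pT)^jp.
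\]
A term has a pairing only if $i=j$, and then it has exactly one. By \eqref{eq:wick} it contributes $\tau(pq)^{j+1}/(j+1)!$. The sum over $j$ is $H-1$.

(b) Reflection in the antidiagonal is a trace-preserving $*$-antiautomorphism of $M_n(\C)$, and it preserves the distribution of \eqref{eq:matrix}. Hence a word in $Z,Z^*$ has the same trace as its reverse.

(c) Apply lemma \ref{lem:comm} with $VwV$ in place of $w$ and $U$ in place of $p(Z)$. This is justified by truncating the Neumann series, because $V$ contains no letter $Z$. Since $VZ^*=Z^*V=yV-1$, the left hand side is $\av w'-\av w$. The right hand side is
\[
\sum_{w=aZb}\bigl(\tau(Va)\av b-\av a'\tau(bV)\bigr).
\]
From $UZ=ZU=xU-1$ we get $\tau(Va)=x\av a'-\av{aZ}'$ and $\tau(bV)=x\av b-\av{Zb}$. So the summand is $\av a'\av{Zb}-\av{aZ}'\av b$. The sum over the letters of a fixed $A_i$ telescopes, which proves (c).

By linearity the lemma holds for polynomials $f_i,g_i$ and large $x,y$. If $D$ takes finitely many values, then $K$ is finite. The identities then extend to all $x\notin K$, $y\notin K^*$ by analytic continuation, and to all $f_i,g_i$ by Runge's theorem. In general, choose $D_j\in\cD$ with finitely many values, all in $K$, such that $\|D_j-D\|\to0$. The spectrum of $D_j+T$ lies in $K$. By Cauchy's formula, all the functions of $D_j+T$ and of its adjoint which occur above converge in norm. The identities therefore pass to the limit.
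\end{proof}

Let $\cO$ be the algebra of holomorphic functions on $(\Omega_1\setminus K)\times(\Omega_2\setminus K^*)$. For $\psi\in\cO$ put
\[
(P_x\psi)(x,y)=\frac1{2\pi\mathrm i}\int_{\Gamma_1}\frac{\psi(x',y)}{x-x'}\dd x'.
\]
Here $\Gamma_1$ is a cycle in $\Omega_1\setminus(K\cup\{x\})$ with winding number $1$ on $K$, and with winding number $0$ at $x$ and outside $\Omega_1$. As a function of $x$, $P_x\psi$ extends holomorphically to $\C\setminus K$ and vanishes at infinity, while $\psi-P_x\psi$ extends holomorphically to $\Omega_1$. Define $P_y$ in the same way by a cycle $\Gamma_2$ around $K^*$. Then $P_x$ and $P_y$ are commuting idempotents. We put
\begin{align*}
\psi^{--}&=P_xP_y\psi,&\psi^{-+}&=P_x(1-P_y)\psi,\\
\psi^{+-}&=(1-P_x)P_y\psi,&\psi^{++}&=(1-P_x)(1-P_y)\psi,
\end{align*}
and denote the ranges of these four projections by $\cO^{--},\dots,\cO^{++}$. Finally put
\[
\Res\psi=\frac1{(2\pi\mathrm i)^2}\int_{\Gamma_1}\int_{\Gamma_2}\psi(x,y)\dd y\dd x.
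\]
This is the coefficient of $(xy)^{-1}$ in the expansion of $\psi^{--}$ at infinity. For $Z=T$ the four parts of $\psi$ are obtained by sorting the terms $x^iy^j$ of its Laurent series according to whether $i$ and $j$ are negative or not.

For $w=B_1A_1\cdots B_mA_m$, regarded as a list of factors, put $G(w)=\av w$ if $m\ge1$, and put $G(\emptyset)=H$. Let $A=f(Z)$ and $B=g(Z^*)$, with $f,g$ holomorphic on $\Omega_1,\Omega_2$. The holomorphic functional calculus gives
\begin{equation}\label{eq:calc}
\begin{aligned}
P_x\bigl(fG(w)\bigr)&=\av{Aw},&P_y\bigl(gG(w)\bigr)&=\av{wB},\\
P_xP_y\bigl(fgG(w)\bigr)&=\av{AwB},&\Res\bigl(fgG(w)\bigr)&=\tau(AwB).
\end{aligned}
\end{equation}
This includes the empty product, by lemma \ref{lem:three}(a), because the extra constant $1$ contributes nothing to any of the four expressions.

Now write $a_i=B_1A_1\cdots A_{i-1}B_i$ in reverse order as $\tilde a_i=c_iB_1$. Thus
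\[
b_i=B_{i+1}A_{i+1}\cdots B_mA_m,\qquad c_i=B_iA_{i-1}\cdots B_2A_1,
\]
where $b_m$ and $c_1$ are empty. In lemma \ref{lem:three}(c) the term $\av w'$ combines with $\av{a_mA_m}'\av{b_m}=\av w'\av1$ to give $\av w'H$. Using lemma \ref{lem:three}(b) we get
\[
G(w)=\sum_{i=1}^m\bigl(\av{A_ic_iB_1}\,G(b_i)-\av{c_iB_1}\av{A_ib_i}\bigr).
\]
Together with \eqref{eq:calc} this proves the next theorem, which covers every $*$-moment of every DT-operator.

\begin{theorem}\label{thm:words}
For $w=B_1A_1\cdots B_mA_m$, $m\ge1$, we have $\tau(w)=\Res G(w)$. The functions $G(w)$ are determined by $G(\emptyset)=H$ and
\[
G(w)=\sum_{i=1}^m\Bigl(P_xP_y\bigl(f_ig_1G(c_i)\bigr)\,G(b_i)-P_y\bigl(g_1G(c_i)\bigr)\,P_x\bigl(f_iG(b_i)\bigr)\Bigr).
\]
\end{theorem}

We now specialize to $f_i=f$ and $g_i=g$. The choice $g(y)=\overline{f(\bar y)}$ gives $g(Z^*)=f(Z)^*$.

\begin{theorem}\label{thm:main}
Let $Z$ be a $\DT(\mu,1)$-operator, and let $f$ and $g$ be holomorphic on $\Omega_1\supset K$ and $\Omega_2\supset K^*$.
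\begin{enumerate}[(a)]
\item Define $\phi_n\in\cO$ by $\phi_1=f(x)g(y)H(x,y)$ and
\begin{equation}\label{eq:rec}
\phi_n=\sum_{j=1}^{n-1}\bigl(\phi_j^{++}\phi_{n-j}^{--}-\phi_j^{+-}\phi_{n-j}^{-+}\bigr),\qquad n\ge2.
\end{equation}
Then $\tau\bigl((f(Z)g(Z^*))^n\bigr)=\Res\phi_n$ for all $n\ge1$.
\item Equation \eqref{eq:fact} has a unique solution in formal power series with $\Phi^{\alpha\beta}\in1+t\,\cO^{\alpha\beta}[[t]]$ for $\alpha,\beta\in\{+,-\}$. The four series converge for $|t|\,\|f(Z)\|\,\|g(Z^*)\|<1$, and
\[
\sum_{n\ge1}t^n\,\tau\bigl((f(Z)g(Z^*))^n\bigr)=-\Res\Phi^{--}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Put $\psi_n=fg\,G((BA)^{n-1})$. Then $\psi_1=\phi_1$, and $\Res\psi_n=\tau((AB)^n)$ by \eqref{eq:calc}. Multiply the recursion of Theorem \ref{thm:words} by $fg$. Since multiplication by $f$ commutes with $P_y$, and multiplication by $g$ commutes with $P_x$, we get for $n\ge2$
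\begin{align*}
\psi_n&=\sum_{i+j=n}\bigl(\psi_i^{--}\psi_j-(\psi_i^{--}+\psi_i^{+-})(\psi_j^{--}+\psi_j^{-+})\bigr)\\
&=\sum_{i+j=n}\bigl(\psi_i^{--}\psi_j^{++}+\psi_i^{--}\psi_j^{+-}-\psi_i^{+-}\psi_j^{--}-\psi_i^{+-}\psi_j^{-+}\bigr),
\end{align*}
where $i,j\ge1$. The two middle terms cancel in the sum. Hence $\psi_n=\phi_n$ for all $n$.

(b) Every quadruple of the stated form can be written as
\begin{align*}
\Phi^{++}&=1-\phi^{++},&\Phi^{--}&=1-\phi^{--},\\
\Phi^{+-}&=1+\phi^{+-},&\Phi^{-+}&=1+\phi^{-+}
\end{align*}
for a unique $\phi\in t\,\cO[[t]]$. Then \eqref{eq:fact} reads
\[
\phi=t\,fgH+\phi^{++}\phi^{--}-\phi^{+-}\phi^{-+}.
\]
This holds if and only if $\phi=\sum_n t^n\phi_n$. The formula for the moments now follows from (a). Convergence follows from the bound
\[
|\phi_n|\le|fg|\,\|U\|\,\|V\|\,\|BA\|^{n-1},\qquad n\ge2,
\]
because $P_x$ and $P_y$ are continuous for locally uniform convergence.
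\end{proof}

\begin{corollary}\label{cor:radial}
Let $\mu$ be rotation invariant. Let $r>0$ be such that the circle $|z|=r$ does not meet $K$ and $\mu(\{|z|<r\})>0$. Let $Q$ be the Riesz idempotent of $Z$ for the disc $|z|<r$, and let $J$ be the component of $r^2$ in $(0,\infty)\setminus\{|z|^2\mid z\in K\}$. For an integer $k\ge0$ put $A=Z^kQ$ and
\[
F(u)=u^k\exp\Bigl(\int_{|z|<r}\frac{\dd\mu(z)}{u-|z|^2}+\int_{|z|>r}\frac{\dd\mu(z)}{|z|^2-u}\Bigr),\qquad|u|\in J.
\]
Then for $n\ge1$
\[
\tau((A^*A)^n)=\frac1{2\pi\mathrm i\,n}\int_{|u|=r^2}F(u)^n\dd u,\qquad\text{and}\qquad\|A\|^2=\inf_{u\in J}F(u).
\]
\end{corollary}

\begin{proof}
Take $\Omega_1=\Omega_2=\{|z|\ne r\}$, and let $f(z)=g(z)$ be $z^k$ for $|z|<r$ and $0$ for $|z|>r$. Since $\phi_n=fg\,G((BA)^{n-1})$, the $\phi_n$ vanish unless $|x|,|y|<r$. So for $|x|$ and $|y|$ slightly smaller than $r$, $P_x$ and $P_y$ act on the $\phi_n$ by truncation of Laurent series.

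In this region $\phi_1=F(xy)$ by rotation invariance. By \eqref{eq:rec} and induction, each $\phi_n$ is a function of $u=xy$, and $\phi_n^{+-}=\phi_n^{-+}=0$. Hence $\Phi^{++}\Phi^{--}=1-tF(u)$. Take formal logarithms and let $[u^{-1}]$ denote the coefficient of $u^{-1}$. We have $[u^{-1}]\log\Phi^{++}=0$ and $[u^{-1}]\log\Phi^{--}=\Res\Phi^{--}$. Thus $\tau((A^*A)^n)=\frac1n[u^{-1}]F^n$.

The formula for the norm is trivial when $k=0$ and $Q=1$. In all other cases $F(u)=\sum_jc_ju^j$ with all $c_j\ge0$ and $c_{-1},c_0,c_1>0$. Recall that $\|A\|^2=\lim_n\tau((A^*A)^n)^{1/n}$. From $[u^{-1}]F^n\le uF(u)^n$ for $u\in J$ we get $\|A\|^2\le\inf_JF$.

For the converse, let $u_m$ minimize $F_m(u)=\sum_{|j|\le m}c_ju^j$ on $(0,\infty)$, where $m\ge1$. The numbers $c_ju_m^j/F_m(u_m)$ form a centred aperiodic probability distribution. The local limit theorem therefore gives
\[
\|A\|^2\ge\lim_n\bigl([u^{-1}]F_m^n\bigr)^{1/n}=F_m(u_m).
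\]
The $u_m$ stay in a compact subset of $(0,\infty)$, and a limit point $u$ satisfies $\sum_jc_ju^j\le\|A\|^2$ by Fatou's lemma. This series diverges outside $\bar J$, and at an endpoint of $J$ its sum is the limit of $F$ from within $J$. Hence $\inf_JF\le\|A\|^2$.
\end{proof}

For large $r$ we have $Q=1$, and the corollary gives \eqref{eq:radial}. The case $\mu=\delta_0$ is \eqref{eq:Sn}.

For $k=1$ rotation invariance is not needed. Indeed, write $D=W|D|$ with $W\in\cD$ unitary. Then $W^*Z=|D|+W^*T$, and $W^*T$ has the same kernel as $T$. So the distribution of $Z^*Z$ depends only on that of $|D|$, and $\mu$ may be replaced by its average over all rotations. Taking $\mu=\delta_{-\lambda}$, expanding the exponential in \eqref{eq:radial} and computing the residues at $u=|\lambda|^2$, one gets \eqref{eq:AH}.

\section{The operator $Z+\sqrt\epsilon Y$ up to similarity}

\begin{theorem}\label{thm:sim}
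Let $Z$ be a $\DT(\mu,1)$-operator and $Y$ a circular operator of variance $1$ which is $*$-free from $Z$. Let $\epsilon>0$ and $\theta=\log(1+\epsilon^{-1})$. In a tracial $W^*$-probability space containing $W^*(Z,Y)$ there is a positive invertible $W$ with $\|W\|\,\|W^{-1}\|=(1+\epsilon^{-1})^{1/2}$ such that
\[
W(Z+\sqrt\epsilon Y)W^{-1}=N+\theta^{-1/2}C.
\]
Here $N$ is normal with distribution $\mu$, and $C$ is circular of variance $1$ and $*$-free from $N$.
\end{theorem}

\begin{proof}
Let $\cB=L^\infty([0,1]\times K,\dd s\otimes\mu)$, $D_0(s,z)=s$ and $N(s,z)=z$. Choose $\cB$, $X$, $Y$ $*$-free, and form $T$ from $X$ and $D_0$ as in section 2. Since $X$ and $Y$ are free from $\cB$, they have $\cB$-valued covariance $\tau$. Just as over $\cD$, it follows that $T$, $Y$ and $T+\sqrt\epsilon Y$ are $\cB$-Gaussian with kernels $1_{s<s'}$, $1$ and $1_{s<s'}+\epsilon$.

We first check that $N+T$ is a $\DT(\mu,1)$-operator. Let $D\in\cD$ have distribution $\mu$, and put $D_j(s)=D(\{js\})$, where $\{\cdot\}$ is the fractional part. Each $D_j+T$ is a $\DT(\mu,1)$-operator. As $j\to\infty$, the function $D_j^p(D_j^*)^q$ converges weak$^*$ to the constant $\int z^p\bar z^q\dd\mu$. By \eqref{eq:wick} the $*$-moments of $D_j+T$ converge to those of $N+T$. So we may assume that $Z=N+T$.

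Put $W=\exp(\theta D_0/2)$ and $C=\theta^{1/2}W(T+\sqrt\epsilon Y)W^{-1}$. Then $W$ commutes with $N$. Since $1+\epsilon=\epsilon\mathrm e^\theta$, the operator $C$ is $\cB$-Gaussian with kernel
\[
\theta\,\mathrm e^{\theta(s-s')}(1_{s<s'}+\epsilon)=\theta\epsilon\,\mathrm e^{\theta\{s-s'\}}.
\]
The integral of this kernel with respect to either $s$ or $s'$ is $\epsilon(\mathrm e^\theta-1)=1$.

Apply \eqref{eq:wick} to a word in $N,N^*,C,C^*$. Each term is an integral in the variables $z_v$ times an integral in the variables $s_v$. The second factor equals $1$, as one sees by integrating out the leaves of $\cT_\pi$ one at a time. The same terms are obtained from the kernel $1$. Hence $(N,C)$ has the same $*$-distribution as $(N,Y)$.
\end{proof}

The spectrum is invariant under similarity. So is the Brown measure, because the Fuglede--Kadison determinant is multiplicative. Thus $Z+\sqrt\epsilon Y$ has the same spectrum and Brown measure as $N+\theta^{-1/2}C$, and the Brown measure of the latter is described in \cite{BYZ}. For $\mu=\delta_0$ we recover the disc of radius $\theta^{-1/2}$ and the uniform distribution found in \cite{AH}. It is also shown in \cite{AH} that $T+\sqrt\epsilon Y$ is not a DT-operator. By Theorem \ref{thm:sim} it is similar to one.

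\section{Multinomial formulas. The case of Dyck words}

Let $w$ be a balanced word in $+$ and $-$. A \emph{cut} of $w$ is a block of consecutive letters of the form ${+}v{-}$ or ${-}v{+}$, where $v$ is balanced and possibly empty. A \emph{cut system} $C$ is a set of disjoint cuts, and $w\setminus C$ is the word which remains when they are deleted. If $w$ is a Dyck word, then so is $w\setminus C$.

Define integers $\chi(w)$ by $\chi(\emptyset)=1$ and
\[
\chi(w)=\sum_{w=a{+}{-}b}\chi(ab)-\sum_{w=a{-}{+}b}\chi(ab).
\]
For $S=T+\sqrt\epsilon Y$ with $\epsilon\ge0$ put
\[
\omega({+}v{-})=\epsilon\,\tau(v(S)),\qquad\omega({-}v{+})=(1+\epsilon)\,\tau(v(S)).
\]
For $\epsilon=0$ the next lemma is a reformulation of \cite[Theorems 2 and 3]{Sn1}, and the argument showing that $\chi=1$ on Dyck words is \'Sniady's.

\begin{lemma}\label{lem:cutS}
For every balanced word $w$ and $s\in[0,1]$,
\[
E(w(S))(s)=\sum_C\chi(w\setminus C)\,\frac{s^{|w\setminus C|}}{|w\setminus C|!}\prod_{c\in C}\omega(c).
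\]
If $w$ is a Dyck word, then $\chi(w)=1$ and
\begin{equation}\label{eq:cutS}
\tau(w(S))=\sum_C\frac1{(|w\setminus C|+1)!}\prod_{c\in C}\omega(c).
\end{equation}
\end{lemma}

\begin{proof}
In the nested evaluation of a pairing, a pair ${+}\cdots{-}$ acts by $L^*+\epsilon\tau$, and a pair ${-}\cdots{+}$ acts by $L+\epsilon\tau=-L^*+(1+\epsilon)\tau$. Expand these sums, so that each pair acts either by $\pm L^*$ or by a multiple of $\tau$. Sort the terms by the cut system $C$ spanned by the outermost pairs of the second kind. Summing over everything inside a cut $c$ gives the scalar $\omega(c)$.

The remaining pairs form an arbitrary pairing of $w'=w\setminus C$, and all of them act by $\pm L^*$. Up to sign, such a pairing contributes $s^{|w'|}/|w'|!$ times the number of orderings of its pairs in which each pair precedes those enclosing it. A pairing with such an ordering is the same as a way of reducing $w'$ to the empty word by successive deletions of ${+}{-}$ or ${-}{+}$. The sign has one factor $-1$ for each deletion of ${-}{+}$. So the total is $\chi(w')s^{|w'|}/|w'|!$.

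In a non-empty Dyck word, ${+}{-}$ occurs once more often than ${-}{+}$, and deleting any of these occurrences leaves a Dyck word. By induction $\chi=1$ on Dyck words. Integration over $s$ gives \eqref{eq:cutS}.
\end{proof}

Let now $Z$ be a $\DT(\mu,1)$-operator with $\mu$ rotation invariant. Put $h_m=\tau((Z^*)^{m-1}Z^{m-1})$ for $m\ge1$. By lemma \ref{lem:three}(a),
\begin{equation}\label{eq:hm}
1+\sum_{m\ge1}h_mu^{-m}=\exp\int\frac{\dd\mu(z)}{u-|z|^2}.
\end{equation}

\begin{lemma}\label{lem:cutZ}
For every Dyck word $w$,
\begin{equation}\label{eq:cutZ}
\tau(w(Z))=\sum_Ch_{|w\setminus C|+1}\prod_{{-}v{+}\,\in\,C}\tau(v(Z)),
\end{equation}
where $C$ runs through the cut systems containing only cuts of the form ${-}v{+}$.
\end{lemma}

\begin{proof}
Write $\tau(w)$ for $\tau(w(Z))$. By rotation invariance $\tau(w)=0$ unless $w$ is balanced. The lemma is clear for $w={+}^k{-}^k$. Otherwise $w={+}^k{-}a$, where $k\ge1$ and $a$ contains a $+$. Lemma \ref{lem:comm}, with $Z$ and $Z^*$ interchanged and $p(z)=z^k$, gives
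\[
\tau({+}^k{-}a)-\tau({+}^ka{-})=\sum_{a=v{+}b}\bigl(\tau(v)\tau({+}^kb)-\tau({+}^kv)\tau(b)\bigr).
\]
The word ${+}^kv$ is never balanced, since $w$ would then reach height $-1$. Therefore
\begin{equation}\label{eq:move}
\tau({+}^k{-}a)=\tau({+}^ka{-})+\sum_{\substack{a=v{+}b\\ v\text{ balanced}}}\tau(v)\,\tau({+}^kb).
\end{equation}
Both ${+}^ka{-}$ and ${+}^kb$ are Dyck words.

The right hand side of \eqref{eq:cutZ} satisfies the same recursion. Indeed, the cut systems in which no cut begins at the first $-$ correspond to the cut systems of ${+}^ka{-}$. Those containing the cut ${-}v{+}$ which begins there correspond to the cut systems of ${+}^kb$. Both correspondences preserve $|w\setminus C|$. The lemma follows by induction, first on $|w|$ and then on the number of pairs of positions where a $-$ stands to the left of a $+$.
\end{proof}

\section{Multinomial formulas. The general case}

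Let $w$ be any balanced word. Fix a total order of its gaps in which lower gaps come before higher ones; ties may be broken arbitrarily. The vertices of a tree $\cT_\pi$ are sets of gaps, and we order them by their first elements.

\begin{definition}
A \emph{branching} of $\cT_\pi$ is a partition $P$ of its vertices such that each block has a \emph{root}, from which all vertices of the block can be reached by directed paths inside the block. The blocks are ordered by their roots. An edge $u\to v$ between different blocks is an \emph{ascent} if the block of $u$ comes before the block of $v$, and a \emph{descent} otherwise. Their numbers are denoted $\operatorname{asc}(P)$ and $\operatorname{des}(P)$.
\end{definition}

For a vertex $v$, let $r(v)$ be the first of the vertices from which $v$ can be reached by a directed path, $v$ itself included. Let $P_\pi$ be the partition into the fibres of $r$.

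Then $P_\pi$ is the only branching without ascents. Indeed, $r$ is constant on the path from $r(v)$ to $v$, so $P_\pi$ is a branching. If $u\to v$, then $r(v)$ does not come after $r(u)$, so there are no ascents. Conversely, suppose a branching has no ascents, and that $v$ can be reached from $u$. Then the root of the block of $v$ comes no later than the root of the block of $u$, and hence no later than $u$. So the root of the block of $v$ is $r(v)$.

\begin{theorem}\label{thm:tree}
Let $w$ be a balanced word.
\begin{enumerate}[(a)]
\item For $\epsilon\ge0$,
\[
\tau\bigl(w(T+\sqrt\epsilon Y)\bigr)=\sum_\pi\sum_P\epsilon^{\operatorname{asc}(P)}(1+\epsilon)^{\operatorname{des}(P)}\prod_{B\in P}\frac1{|B|!},
\]
where $\pi$ runs through the pairings of $w$, and $P$ through the branchings of $\cT_\pi$.
\item If $Z$ is a $\DT(\mu,1)$-operator with $\mu$ rotation invariant, and $h_m$ is given by \eqref{eq:hm}, then
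\[
\tau(w(Z))=\sum_\pi\prod_{B\in P_\pi}h_{|B|}.
\]
\item In particular
\[
\tau(w(T))=\sum_\pi\prod_{B\in P_\pi}\frac1{|B|!}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We use induction on $|w|$, the empty word being trivial. Both sides are unchanged when $w$ is rotated cyclically together with the order of its gaps. So we may assume that gap $0$ is the first gap. Then $w$ is a Dyck word.

Given $\pi$ and $P$, let $B_0$ be the block containing $[0]$. It is the first block, and its root is $[0]$. The pairs which correspond to the edges with exactly one endpoint in $B_0$ span disjoint cuts, so they form a cut system $C$. Such an edge is an ascent if its cut has the form ${+}v{-}$, and a descent if its cut has the form ${-}v{+}$.

The edges inside $B_0$ point away from $[0]$. Hence they form a pairing of $w\setminus C$ in which every pair has its $+$ on the left. A Dyck word has exactly one such pairing, and $|B_0|=|w\setminus C|+1$.

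What remains of $(\pi,P)$ is a pairing and a branching for the interior $v$ of each cut. Give the gaps of $v$ the order inherited from $w$, where the two identified end gaps take the earlier of their two places. Then ascents and descents inside $v$ are the same for $v$ as for $w$. Conversely, any cut system together with such data for the interiors comes from exactly one pair $(\pi,P)$.

By the induction hypothesis, summing over the data inside a cut with interior $v$ gives $\tau(v(T+\sqrt\epsilon Y))$. Hence the right hand side of (a) equals the right hand side of \eqref{eq:cutS}.

(b) Repeat the argument for branchings without ascents, with $h_{|B|}$ in place of $1/|B|!$. Only cuts of the form ${-}v{+}$ occur, and the result is the right hand side of \eqref{eq:cutZ}.

(c) This is (a) with $\epsilon=0$, or (b) with $\mu=\delta_0$.
\end{proof}

The roots of $P_\pi$ have no incoming edges, so all their gaps lie between a $-$ and a following $+$, read cyclically. For
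\[
w(T)=(T^*)^{k_1}T^{l_1}\cdots(T^*)^{k_n}T^{l_n}
\]
each $P_\pi$ therefore has at most $n$ blocks. Thus $(|w|+1)!\,\tau(w(T))$ is a sum of multinomial coefficients with at most $n$ parts, one for each pairing.

As an example, take $w(T)=(T^*)^2T^2T^*TT^*T$. There are five pairings, with block sizes $(5)$, $(4,1)$, $(4,1)$, $(3,2)$ and $(3,1,1)$. Hence
\[
5!\,\tau(w(T))=1+5+5+10+20=41.
\]
Counting linear extensions as in \cite{DT} gives $12+9+7+7+6=41$, so the two formulas do not agree term by term.

The hypothesis on $\mu$ in (b) cannot be dropped. For general $\mu$, lemma \ref{lem:comm} gives
\[
\tau((Z^*Z)^2)=\tau((Z^*)^2Z^2)+\tau(Z^*Z)-|\tau(Z)|^2,
\]
and the last term is absent from (b). Such $\mu$ are covered by Theorem \ref{thm:words}.

\appendix

\section{A commutator identity for DT-operators}\label{app}

\begin{proof}[Proof of lemma \ref{lem:comm}]
Let $Z=D+T$. Write $\hat a=E(a)$, and put
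\[
I(a_1,\dots,a_r)=\int_{0<s_1<\dots<s_r<1}\hat a_1(s_1)\cdots\hat a_r(s_r)\dd s_1\cdots\dd s_r.
\]
Note that $I(a,b)+I(b,a)=\tau(a)\tau(b)$. Let $w$ be a word in $Z$ and $Z^*$. Sorting the pairings according to the partner of the first or the last letter, we get
\begin{align}
E(wT)&=\sum_{w=aZ^*b}\hat a\cdot L^*\hat b,&E(Tw)&=\sum_{w=aZ^*b}L\hat a\cdot\hat b,\label{eq:A1}\\
E(wT^*)&=\sum_{w=aZb}\hat a\cdot L\hat b,&E(T^*w)&=\sum_{w=aZb}L^*\hat a\cdot\hat b.\label{eq:A2}
\end{align}
Since $\cD$ is commutative, $E([w,D^*])=0$. Hence by \eqref{eq:A2}
\begin{equation}\label{eq:A3}
E([w,Z^*])=\sum_{w=aZb}\bigl(\hat a\cdot L\hat b-L^*\hat a\cdot\hat b\bigr)=\frac{\mathrm d}{\mathrm ds}\sum_{w=aZb}L^*\hat a\cdot L\hat b.
\end{equation}
The last sum vanishes at $s=0$ and at $s=1$. Therefore, for every $c\in M$,
\begin{equation}\label{eq:A4}
I([w,Z^*],c)=-I(c,[w,Z^*])=\sum_{w=aZb}I(a,c,b).
\end{equation}

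We compute $\tau([w,Z^*]T)$ and $\tau([w,Z^*]D)$ separately. Put
\[
\Sigma_1=\sum_{w=aZ^*bZc}I(b,a,c),\qquad\Sigma_2=\sum_{w=aZbZ^*c}I(a,c,b).
\]
By \eqref{eq:A1} and then \eqref{eq:A4},
\begin{align*}
\tau([w,Z^*]T)&=I(1,w)-I(w,1)+\sum_{w=aZ^*b}\bigl(I(bZ^*,a)-I(b,Z^*a)\bigr)\\
&=I(1,w)-I(w,1)+\sum_{w=aZ^*b}\bigl(I(Z^*b,a)-I(b,aZ^*)\bigr)\\
&\qquad+\Sigma_1-\Sigma_2.
\end{align*}
By \eqref{eq:A3}, and then by $D=Z-T$ and \eqref{eq:A1},
\begin{align*}
\tau([w,Z^*]D)&=\sum_{w=aZb}\bigl(I(aD,b)-I(a,Db)\bigr)\\
&=\sum_{w=aZb}\bigl(I(aZ,b)-I(a,Zb)\bigr)-\Sigma_1+\Sigma_2.
\end{align*}
In the last sum we substitute
\[
I(aZ,b)-I(a,Zb)=\tau(aZ)\tau(b)-\tau(a)\tau(Zb)+I(Zb,a)-I(b,aZ),
\]
and then we add the two formulas. The terms $\Sigma_1$ and $\Sigma_2$ cancel. The expression $I(\ell b,a)-I(b,a\ell)$ now occurs once for each letter $\ell$ of $w=a\ell b$, and these terms telescope to $I(w,1)-I(1,w)$. Since $\tau([w,Z]Z^*)=-\tau([w,Z^*]Z)$, what remains is
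\begin{equation}\label{eq:A5}
\tau([w,Z]Z^*)=\sum_{w=aZb}\bigl(\tau(a)\tau(bZ)-\tau(Za)\tau(b)\bigr).
\end{equation}
This is the case $p(z)=z$.

For general $p$, define a linear map $\partial$ on formal non-commutative polynomials in $Z,Z^*$ by $\partial w=\sum_{w=aZb}a\otimes b$ for words $w$. Then \eqref{eq:A5} says that
\[
\tau(vZ^*)=(\tau\otimes\tau)(\partial v)
\]
for $v=[w,Z]$. By linearity the same holds for
\[
v=[w,Z^k]=\sum_{i+j=k-1}[Z^iwZ^j,Z].
\]
In $(\tau\otimes\tau)(\partial[w,Z^k])$ the letters of $Z^k$ contribute
\[
\sum_{i+j=k-1}\bigl(\tau(wZ^i)\tau(Z^j)-\tau(Z^i)\tau(Z^jw)\bigr)=0,
\]
while the letters of $w$ contribute the right hand side of the lemma for $p(z)=z^k$. The version with $Z$ and $Z^*$ interchanged follows by taking complex conjugates.
\end{proof}

\end{document}
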